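\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}

\title{A short proof of the intersection theorem for masures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
H\'ebert showed that two apartments of a masure which share a generic ray meet in a finite intersection of half-apartments, and that some isomorphism between them fixes this intersection. He later removed the hypothesis on the ray. We give a short proof of the general statement, starting directly from Rousseau's axioms. The intersection is obtained as the zero set of a nonnegative, convex, piecewise affine function. The simplified axiomatics of masures follow from the same argument.
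\end{abstract}

\section{Introduction}

For a Kac-Moody group over a valued field, the role of the Bruhat-Tits building is played by a masure. These spaces first appeared in the work of Gaussent and Rousseau \cite{GR08}. They are now available for split and almost split groups \cite{Rou16,Rou17}, and they underlie the construction of the Hecke algebras of these groups \cite{GR14,BGR16}. An abstract definition was given by Rousseau in \cite{Rou11}.

A masure $\I$ is covered by apartments, which are copies of an affine space $\A$ with a system of walls. A finite intersection of half-apartments is called enclosed. In a Bruhat-Tits building, any two apartments meet in an enclosed set, and this set is fixed by an isomorphism between them \cite{BT72}. Rousseau's axioms ask only for fragments of this property. The main result of \cite{Heb20} recovers all of it when the intersection is large enough.

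\begin{thrm}[{\cite[Theorems 1.4 and 4.22]{Heb20}}]\label{thmRay}
If two apartments $A$ and $B$ of a masure have a generic ray in common, then $A\cap B$ is enclosed and is fixed by an isomorphism from $A$ to $B$.
\end{thrm}

The original proof is a long study of the boundary of $A\cap B$. H\'ebert then found a simpler argument, which needs no ray.

\begin{thrm}[{\cite[Theorem 3.6]{Heb22}}]\label{thmIntro}
For any two apartments $A$ and $B$ of a masure, $A\cap B$ is enclosed and is fixed by an isomorphism from $A$ to $B$.
\end{thrm}

That argument establishes convexity by following the images of segments under retractions, first when $A\cap B$ has nonempty interior. The recent account \cite[Section 4.9]{Heb26} takes the same route. The proof in \cite{Heb22} rests on a good deal of earlier theory: the gluing of half-apartments and the convexity for preordered pairs \cite[Propositions 2.9 and 5.4]{Rou11}, the splitting of apartments \cite[Proposition 9]{Heb21}, and the results of \cite[Section 3]{Heb20} which lead from convexity to encloseness and to the isomorphism.

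In this paper we prove Theorem~\ref{thmIntro}, and hence Theorem~\ref{thmRay}, without quoting any result on masures. Apart from the axioms, we use only textbook facts on root systems and on polyhedra. Take $B=\A$, let $\rho_-$ and $\rho_+$ be the retractions onto $\A$ centered at two opposite sector-germs, and let $h$ be a linear form which is positive on the simple coroots. There are three steps.
\begin{enumerate}
\item Finitely many walls cut $A$ into cells on which $\rho_-$ and $\rho_+$ agree with isomorphisms.
\item On the whole of $A$, the function $h\circ\rho_-$ is convex and the function $h\circ\rho_+$ is concave.
\item The difference $h\circ\rho_--h\circ\rho_+$ is nonnegative and vanishes exactly on $\A$.
\end{enumerate}
Both conclusions can be read off from this. The set $A\cap\A$ is a convex union of faces of cells, so it is enclosed. On this set $h$ is both convex and concave, which gives the isomorphism. The dimension of $A\cap \A$ plays no role.

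The proof uses so little that it applies equally to Rousseau's axioms and to those of \cite{Heb20}. It therefore also gives their equivalence. The axioms below are stated in Subsection~\ref{subMasure} and Section~\ref{secAxioms}; (MA II) is the conclusion of Theorem~\ref{thmIntro} and (MA ii) is that of Theorem~\ref{thmRay}.

\begin{thrm}[\cite{Heb20,Heb22}]\label{thmAxiomsIntro}
A set covered by apartments of type $\A$ is a masure if and only if it satisfies (MA II) and (MA iii). If $\dim\A\geq 2$, one may replace (MA II) by (MA ii).
\end{thrm}

Several ingredients are not new. Step 1 is the splitting of \cite{Heb21}, for which we give a direct proof by compactness. Step 2 expresses the fact that a retraction folds in one direction only. This comes from the Hecke paths of \cite{GR08}, and the idea of applying it to generic, not necessarily preordered, segments and to two opposite retractions is that of \cite{Heb22}. In a Euclidean building, Step 2 is the familiar convexity of Busemann functions. Step 3 adapts the argument of \cite[Corollary 4.4]{Heb17} and \cite[Proposition 3.7]{Heb20}. The simplification comes from three places: the proof of Step 1, a proof of Step 2 which uses only the injectivity of a retraction on certain apartments, and the use of convex functions on $A$ to obtain all the conclusions at once.

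Our framework is that of \cite{Heb20} and \cite{Heb22}. No group is assumed to act, and there is no hypothesis of thickness or discreteness. As in these papers, the simple coroots are linearly independent; see \cite{Heb26} for results without this assumption.

\medskip

Section~\ref{secFramework} contains the definitions and their immediate consequences. Step 1 is carried out in Section~\ref{secSplitting}. Section~\ref{secIntersection} contains Steps 2 and 3 and ends with Theorem~\ref{thmIntro}, restated as Theorem~\ref{thmMain}. In Section~\ref{secAxioms} we obtain Theorem~\ref{thmAxiomsIntro} as a part of Theorem~\ref{thmAxioms}.

\tableofcontents

\section{Framework}\label{secFramework}

This section fixes the vocabulary, which follows \cite[Sections 1 and 2]{Rou11} and \cite[Section 2]{Heb20}.

\subsection{The standard apartment}

\subsubsection{Roots and vectorial faces}

Let $\A$ be the finite dimensional real vector space of a root generating system. It comes with free families $(\alpha_i)_{i\in I}$ in $\A^*$ and $(\alpha_i^\vee)_{i\in I}$ in $\A$, where $I$ is finite and nonempty and $(\alpha_j(\alpha_i^\vee))$ is a Kac-Moody matrix. The reflections $r_i:v\mapsto v-\alpha_i(v)\alpha_i^\vee$ generate the group $W^v$. We write $\Delta$ for the set of all roots, $\Phi$ for the set of real roots, $\Phi^+$ for the set of positive real roots, and $\alpha^\vee$ for the coroot of $\alpha\in\Phi$.

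For $J\subset I$, let $F^v(J)$ be the set where $\alpha_i=0$ for $i\in J$ and $\alpha_i>0$ for $i\notin J$. Put $C^v_f=F^v(\emptyset)$ and $\A_{in}=F^v(I)$. The sets $\pm w.F^v(J)$, for $w\in W^v$, are the \textbf{vectorial faces} of sign $\pm$. They are \textbf{chambers} if $J=\emptyset$, \textbf{panels} if $|J|=1$, and \textbf{spherical} if the $r_j$, $j\in J$, generate a finite group. The positive vectorial faces make up the \textbf{Tits cone} $\T$, and the spherical ones among them make up its interior $\mathring\T$. A ray $z+\R_+v$, with $v\neq 0$, is \textbf{generic} if $v\in\pm\mathring\T$.

We use the following standard facts (see \cite[Proposition 3.12 and Section 5.1]{Kac} and \cite[1.1 and 1.3]{Rou11}).
\begin{itemize}
\item[(R1)] On a given vectorial face, a root is everywhere positive, everywhere zero or everywhere negative. All roots vanish on $\A_{in}$. The only roots proportional to $\alpha\in\Phi$ are $\pm\alpha$.
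\item[(R2)] A vectorial panel spans $\ker\alpha$ for some $\alpha\in\Phi$. It bounds two chambers of its sign, one on each side of $\ker\alpha$, and the union of their closures is a neighborhood of the panel. Its fixer in $W^v$ is generated by $v\mapsto v-\alpha(v)\alpha^\vee$. Two chambers of the same sign are joined by a gallery.
\item[(R3)] The cone $\bigoplus_i\R_+\alpha_i^\vee$, deprived of $0$, contains $\alpha^\vee$ for all $\alpha\in\Phi^+$. It also contains $\nu-w.\nu$ for all $\nu\in C^v_f$ and $w\in W^v\setminus\{1\}$.
\end{itemize}

\subsubsection{Enclosures, faces and chimneys}

For $\beta\in\Delta$ and $k\in\R\cup\{+\infty\}$, put $D(\beta,k)=\{x\in\A\mid\beta(x)+k\geq 0\}$. The structure of $\A$ includes an affine Weyl group $W$, whose elements have their linear parts in $W^v$, and sets $\Lambda'_\beta\subset\R$. These sets are unbounded above and below, and $\Lambda'_{-\beta}=-\Lambda'_\beta$. For $\alpha\in\Phi$ and $k\in\Lambda'_\alpha$, the set $D(\alpha,k)$ is a \textbf{half-apartment} and its boundary is a \textbf{wall}. A finite intersection of half-apartments is \textbf{enclosed}. In particular $\A$, the empty set and the walls are enclosed.

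A set contains a filter if it is an element of the filter. A map fixes a filter if it fixes one of its elements pointwise. We choose one of the enclosure maps of \cite{Heb20}, which amounts to choosing which of the sets
\[E=\bigcap_{\beta\in\Delta}D(\beta,k_\beta),\qquad k_\beta\in\Lambda'_\beta\cup\{+\infty\},\]
are \textbf{admissible}. Either $k_\beta$ may be finite for all $\beta$ in a given set $\mathcal P$ with $\Phi\subset\mathcal P\subset\Delta$, or it may be finite only for finitely many real roots. In all cases enclosed sets are admissible, and admissible sets are closed and convex. All these data are $W$-invariant, which is what gives them a meaning in an abstract apartment. The \textbf{enclosure} $\cl(X)$ of a set or a filter $X$ is the filter generated by the admissible sets containing $X$.

Let $x\in\A$ and let $F_0^v$, $F^v$ be vectorial faces. The \textbf{face} $F(x,F_0^v)$ is the filter generated by the intersections as above, open half-spaces being now allowed too, which contain a neighborhood of $x$ in $x+F_0^v$. The filter $\cl(F(x,F^v_0)+F^v)$ is a \textbf{chimney}. It is \textbf{splayed} if $F^v$ is spherical, and \textbf{solid} if the direction of its affine span has a finite fixer in $W^v$. Splayed chimneys are solid. The \textbf{germ} $\RR(x,F_0^v,F^v)$ of this chimney consists of the sets which contain $\cl(F(x+\xi,F_0^v)+F^v)$ for some $\xi\in\overline{F^v}$.

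Recall that
\begin{equation}\label{eqRecession}
\text{a closed convex set containing $y$ and $z+\R_+v$ contains $y+\R_+v$.}
\end{equation}
With this, the definition of a germ unwinds as follows.
\begin{itemize}
\item[(G)] The filter $\RR(x,F_0^v,F^v)$ is generated by the admissible sets $E$ such that $E+\overline{F^v}\subset E$ and such that, for some $\xi\in\overline{F^v}$, $E$ contains a neighborhood of $x+\xi$ in $x+\xi+F_0^v$.
\end{itemize}
We note two special cases. First, if $v\in F^v$, every element of $\RR(z,\A_{in},F^v)$ contains $z+tv$ for $t\gg0$, because $F^v$ is open in its span. Second, let $C^v$ be a vectorial chamber. Its translates, called \textbf{sectors}, generate a filter called a \textbf{sector-germ}. Each of them contains an enclosed translate of $\overline{C^v}$, so this filter is $\RR(0,C^v,C^v)$. The sector-germs of $\pm C_f^v$ are denoted by $\pm\infty$.

\subsection{Masures}\label{subMasure}

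An \textbf{apartment of type} $\A$ is a set identified with $\A$ up to an element of $W$. An \textbf{isomorphism} of apartments is a bijection which, under these identifications, is an element of $W$. It is affine and preserves all the notions above. A \textbf{masure} is a set $\I$ covered by subsets, its apartments, subject to the following axioms.
\begin{itemize}
\item[(MA1)] The apartments are of type $\A$.
\item[(MA2)] Let $F$ be a point, a germ of a preordered interval, a generic ray or a solid chimney of an apartment $A$. Any apartment $A'$ containing $F$ contains $\cl_A(F)$, and some isomorphism $A\to A'$ fixes $\cl_A(F)$.
\item[(MA3)] A germ $\RR$ of a splayed chimney lies in a common apartment with any face $F$, and with any germ $F$ of a solid chimney.
\item[(MA4)] If such a pair $\RR$, $F$ lies in both $A$ and $A'$, some isomorphism $A\to A'$ fixes $\cl_A(\RR\cup F)$.
\item[(MAO)] If $x,y\in A\cap A'$ and $y-x\in\T$ in $A$, then $[x,y]_A=[x,y]_{A'}$.
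\end{itemize}
Here an interval is preordered if its direction lies in $\pm\T$. Since every element of $F(y,\A_{in})$ contains $y$, one may take for $F$ in (MA3) a point $y$. One may also take a sector-germ.

Until the end of Section~\ref{secIntersection}, $\I$ satisfies (MA1) to (MA4). We never use (MAO), and we use (MA2) and (MA4) only in the next lemma.

\subsection{Rays and retractions}

The contents of this subsection are standard, see \cite[Section 2]{Rou11}. We include the proofs.

\begin{lem}\label{lemBasic}
Let $A$ and $A'$ be apartments.
\begin{enumerate}
\item\label{itRay} If $A'$ contains a point $y$ and a generic ray $z+\R_+v$ of $A$, then some isomorphism $A\to A'$ fixes $y+\R_+v$ and a subray of $z+\R_+v$.
\item\label{itFull} If $A'$ contains a germ $\RR(x,C^v,F^v)$ of $A$, where $C^v$ is a chamber and $F^v$ is a chamber or a panel, then some isomorphism $A\to A'$ fixes $A\cap A'$.
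\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in A\cap A'$. By (MA2), $A\cap A'$ contains an admissible set containing $y$. This set contains $y+\A_{in}$ by (R1), so $A'$ contains the face $F(y,\A_{in})$ of $A$.

(\ref{itRay}) Let $F^v$ be the vectorial face containing $v$. By (MA2), $A\cap A'$ contains an admissible set $E\supset z+\R_+v$. The roots which occur in $E$ are nonnegative at $v$, hence on $\overline{F^v}$. By (G), $A'$ contains the splayed germ $\RR(z,\A_{in},F^v)$. Now (MA4) gives an isomorphism fixing an admissible set which contains $y$ and a subray of $z+\R_+v$, and we conclude by \eqref{eqRecession}.

(\ref{itFull}) For each $y\in A\cap A'$, (MA4) gives an isomorphism fixing $y$ and the germ. The elements of the germ have nonempty interior. Hence any two of these isomorphisms agree on a nonempty open set, and they are equal.
\end{proof}

In particular, a generic ray or a sector-germ of one apartment is a generic ray or a sector-germ, of the same sign, of every apartment containing it.

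Let $\delta$ be a generic ray and $y\in\I$. By (MA3), some apartment contains $y$ and a subray of $\delta$. Let $y+\delta$ be the ray of this apartment which starts at $y$ and has the direction of that subray. By Lemma~\ref{lemBasic}(\ref{itRay}), it does not depend on the apartment. Thus \emph{$y+\delta$ lies in every apartment containing $y$ and a subray of $\delta$.}

Now identify $\A$ with an apartment of $\I$, and let $\epsilon\in\{-,+\}$. The apartments containing $\epsilon\infty$ cover $\I$, and each has a unique isomorphism onto $\A$ fixing $\epsilon\infty$. By Lemma~\ref{lemBasic}(\ref{itFull}), these isomorphisms agree on overlaps. They define the \textbf{retraction} $\rho_\epsilon:\I\to\A$, which is the identity on $\A$.

Fix $\nu\in C^v_f$ and put $\delta_\epsilon=\epsilon\R_+\nu\subset\A$. An apartment containing $x$ and $\epsilon\infty$ contains $x+\delta_\epsilon$. The retraction $\rho_\epsilon$ is injective on this apartment and maps $x+\delta_\epsilon$ onto $\rho_\epsilon(x)+\delta_\epsilon$. Consequently:
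\begin{equation}\label{eqLift}
\text{if an apartment contains $x$, $y$ and $\epsilon\infty$, and $\rho_\epsilon(y)\in\rho_\epsilon(x)+\delta_\epsilon$, then $y\in x+\delta_\epsilon$.}
\end{equation}

\section{Splitting of an apartment}\label{secSplitting}

Let $\q$ be a sector-germ. A \textbf{$\q$-piece} of an apartment $A$ is an enclosed subset of $A$ which is fixed by an isomorphism from $A$ onto an apartment containing $\q$. In this section we show that finitely many $\q$-pieces cover $A$. The only tool is a covering of $A$ by parallel slabs, which we apply twice.

\subsection{Covering by slabs}

\begin{lem}\label{lemSlabs}
Let $A$ be an apartment, $v$ be a vector of a vectorial panel of $A$, and $X$ be a point or a sector-germ of $\I$. Then $A$ is a finite union of enclosed sets $S$, for each of which there is an apartment $A_S$ containing $X$ such that:
\begin{enumerate}
\item some isomorphism $A\to A_S$ fixes $A\cap A_S$;
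\item for every $z\in S$, one has $z+tv\in A_S$ for $t\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in $A$, identified with $\A$. Let $F^v$ be the panel, $\ker\alpha$ be its span, and $C_+$, $C_-$ be the two chambers that it bounds, with $\pm\alpha>0$ on $C_\pm$. Let $\RR$ be one of the germs $\RR(x,C_\pm,F^v)$, $x\in A$, or the sector-germ of $C_+$ or of $C_-$. By (MA3), some apartment $A'$ contains $\RR$ and $X$. By Lemma~\ref{lemBasic}(\ref{itFull}), some isomorphism $A\to A'$ fixes $A\cap A'$. By (G), $A\cap A'$ contains an admissible set $E=\bigcap_\beta D(\beta,k_\beta)$ in $\RR$ with $E+\R_+v\subset E$. Put
\[S=D(\alpha,k_\alpha)\cap D(-\alpha,k_{-\alpha}),\qquad A_S=A'.\]
The set $S$ is enclosed and contains $E$.

Let $z\in S$ and $e\in E$. Consider a root $\beta\neq\pm\alpha$ with $k_\beta$ finite. Then $\beta(v)\geq0$, and (R1) gives first $\beta(v)>0$ and then $\beta\geq 0$ on the cone $\overline{C_+}\cup\overline{C_-}$. This cone is a neighborhood of $v$, so it contains $z+tv-e$ for $t\gg0$. For such $t$ we have $\beta(z+tv)\geq\beta(e)\geq-k_\beta$ for all these $\beta$ simultaneously. As $\alpha(v)=0$, we get $z+tv\in E\subset A_S$.

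It remains to extract a finite cover. Each $S$ is the preimage under $\alpha$ of a closed interval. By (G), this interval contains $[\alpha(x),\alpha(x)+\eta]$ for some $\eta>0$ if $\RR=\RR(x,C_+,F^v)$, and it contains $[\alpha(x)-\eta,\alpha(x)]$ for some $\eta>0$ if $\RR=\RR(x,C_-,F^v)$. For the two sector-germs it is unbounded, above for $C_+$ and below for $C_-$. Since $[-\infty,+\infty]$ is compact, finitely many of these intervals cover $\R$.
\end{proof}

\subsection{Parallel rays}

The first application is a special case of Rousseau's results on parallelism \cite[Sections 3 and 4]{Rou11}.

\begin{lem}\label{lemParallel}
Let $B$ be an apartment and $u\neq0$ be a vector of a vectorial panel of $B$. If $\delta$ and $\delta'$ are rays of $B$ of direction $u$, then $y+\delta=y+\delta'$ for all $y\in\I$.
\end{lem}

\begin{proof}
For $z\in B$, put $\delta_z=z+\R_+u$. Apply Lemma~\ref{lemSlabs} to $B$, $u$ and $X=y$. As $z$ ranges over one of the sets $S$, the $\delta_z$ have subrays in $A_S$. These subrays are all fixed by one isomorphism $B\to A_S$, so they have the same direction in $A_S$. Hence $z\mapsto y+\delta_z$ is constant on $S$. The sets $S$ form a finite closed cover of the connected space $B$, so this map is constant.
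\end{proof}

\subsection{Covering by pieces}

\begin{prop}\label{propSplitting}
For every sector-germ $\q$, every apartment $A$ is a finite union of $\q$-pieces.
\end{prop}

\begin{proof}
Choose a sector-germ $\q_0$ of $A$ with the sign of $\q$, an apartment $B$ containing $\q_0$ and $\q$, and a gallery $\q_0,\ldots,\q_n=\q$ of sector-germs of $B$. The apartment $A$ is a $\q_0$-piece of itself. If $P$ is a $\q_{j-1}$-piece of $A$, with isomorphism $\psi:A\to A'$, and $S$ is a $\q_j$-piece of $A'$, then $P\cap\psi^{-1}(S)$ is a $\q_j$-piece of $A$. By induction, it is therefore enough to cover by finitely many $\q_j$-pieces an apartment $A'$ which contains $\q_{j-1}$.

Let $u$ be a vector of the panel of $B$ shared by the directions of $\q_{j-1}$ and $\q_j$. We take $u\neq0$ unless $\dim\A=1$. Let $v$ be the image of $u$ under the isomorphism $B\to A'$ which fixes $A'\cap B$. Apply Lemma~\ref{lemSlabs} to $A'$, $-v$ and $X=\q_j$. We claim that $S\subset A_S$ for each of the resulting sets $S$, so that they are $\q_j$-pieces.

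Let $x\in S$ and choose $t\geq0$ such that $y=x-tv$ lies in $A_S$. If $u=0$, we are done. Otherwise $B$ has rays $\delta\subset A'$ and $\delta'\subset A_S$ of direction $u$, because $A'$ contains $\q_{j-1}$ and $A_S$ contains $\q_j$. In $A'$, the ray $y+\delta$ is $y+\R_+v$. By Lemma~\ref{lemParallel},
\[x\in y+\delta=y+\delta'\subset A_S.\qedhere\]
\end{proof}

\section{Intersection of two apartments}\label{secIntersection}

We now prove Theorem~\ref{thmIntro}. Let $A$ be an apartment. Cover it by finitely many $(-\infty)$-pieces and by finitely many $(+\infty)$-pieces, and let $\M$ be a finite set of walls of $A$ which suffices to define all of them. The \textbf{cells} of $A$ are the closures of the connected components of $A\setminus\bigcup_{M\in\M}M$.

A piece which contains an interior point of a cell contains this cell. So for each cell $P$ and each sign $\epsilon$, some isomorphism from $A$ onto an apartment containing $\epsilon\infty$ fixes $P$. Composing it with $\rho_\epsilon$, we see that
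\begin{equation}\label{eqCells}
\text{$\rho_\epsilon$ agrees on $P$ with an isomorphism $\phi^\epsilon_P:A\to\A$.}
\end{equation}
In particular $\rho_-$ and $\rho_+$ are continuous on $A$.

Let $H$ be the set of $h\in\A^*$ such that $h(\alpha_i^\vee)>0$ for all $i\in I$. It is open, and it is nonempty because the simple coroots are free.

\subsection{Convexity of the retractions}

\begin{prop}\label{propConvex}
For $h\in H$, the function $h\circ\rho_-$ is convex on $A$ and the function $h\circ\rho_+$ is concave on $A$.
\end{prop}

\begin{proof}
We treat $\rho=\rho_-$; for $\rho_+$, reverse the signs. The segments which avoid the intersections of two distinct walls of $\M$ are dense among all segments, since these intersections have codimension at least $2$. By continuity, it suffices to prove that $h\circ\rho$ is convex along such segments. As $h\circ\rho$ is affine on the cells, we only need its convexity near a point $x$ lying on exactly one wall $M\in\M$.

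Let $U$ be a convex open neighborhood of $x$ which meets no other wall of $\M$. The two closed halves of $U$ lie in cells $P$ and $P'$. Put $\phi=\phi_P^-$ and $\phi'=\phi_{P'}^-$. Write $\phi(M)=\{\alpha+k=0\}$ with $\alpha\in\Phi^+$, and let $\ell=(\alpha+k)\circ\phi$. This affine function on $A$ has zero set $M$. The isomorphisms $\phi$ and $\phi'$ agree on $U\cap M$, hence on $M$. If they are equal, $h\circ\rho$ is affine on $U$. If not, then by (R2) they differ by the reflection in $\phi(M)$:
\[\phi'=\phi-\ell\,\alpha^\vee,\qquad (\alpha+k)\circ\phi'=-\ell.\]

We claim that $\ell\geq0$ on $P$. Otherwise $\ell\leq 0$ on $P$ and $\ell\geq0$ on $P'$. For small $t>0$, put $p=\rho(x)-t\nu$, $y=\phi^{-1}(p)$ and $y'=\phi'^{-1}(p)$. Then $y,y'\in U$ and
\[\ell(y)=-t\alpha(\nu)<0<t\alpha(\nu)=\ell(y').\]
So $y\in P$ and $y'\in P'$ are distinct, and $\rho(y)=\rho(y')=p$. Each of $P$ and $P'$ contains $x$ and lies in an apartment containing $-\infty$. By \eqref{eqLift}, both $y$ and $y'$ lie on $x+\delta_-$. This is impossible, because $\rho$ is injective on that ray.

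Thus $\ell\geq0$ on $P$ and $\ell\leq0$ on $P'$, and on $U$ we have
\[h\circ\rho=h\circ\phi+h(\alpha^\vee)\max(0,-\ell).\]
This function is convex, since $h(\alpha^\vee)>0$ by (R3).
\end{proof}

\subsection{An equation for the standard apartment}

\begin{lem}\label{lemZero}
Let $h\in H$ and $g=h\circ\rho_--h\circ\rho_+$. Then $g\geq0$ on $\I$, and $g^{-1}(0)=\A$.
\end{lem}

\begin{proof}
Clearly $g$ vanishes on $\A$. Let $x\in\I$ and let $A'$ be an apartment containing $x$ and $+\infty$. Parametrize $x+\delta_+\subset A'$ so that $\rho_+(x_t)=\rho_+(x)+t\nu$, and choose $T>0$ such that $x_T\in\A$. Take $0=t_0<\cdots<t_n=T$ such that each segment $[x_{t_{j-1}},x_{t_j}]$ lies in a cell of $A'$. By \eqref{eqCells}, $t\mapsto\rho_-(x_t)$ has constant velocity $w_j.\nu$ on $[t_{j-1},t_j]$, for some $w_j\in W^v$. Therefore
\[g(x)=g(x_0)-g(x_T)=\sum_{j=1}^n(t_j-t_{j-1})\,h(\nu-w_j.\nu).\]
By (R3), this is nonnegative, and it is zero only if all the $w_j$ equal $1$. In that case \eqref{eqLift} gives $x_{t_{j-1}}\in x_{t_j}+\delta_-$ for all $j$. So $x_{t_j}\in\A$ implies $x_{t_{j-1}}\in\A$, and starting from $x_T$ we obtain $x\in\A$.
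\end{proof}

\subsection{Encloseness and the isomorphism}

We write $\supp(Z)$ for the affine span of $Z$. In this subsection the word face has its polyhedral meaning: a face of a polyhedron is a nonempty set on which some affine function attains its minimum over the polyhedron. We use the following facts on a nonempty polyhedron $Z$, given as a finite intersection of closed half-spaces \cite[Chapter 8]{Sch}.
\begin{itemize}
\item[(P1)] A face of a face of $Z$ is a face of $Z$. The span of a face is the intersection of those defining hyperplanes of $Z$ which contain it.
\item[(P2)] For each face $F$ of codimension one in $Z$, choose a hyperplane containing $F$ but not $Z$. Then $Z$ lies on one side of each of these hyperplanes, and it is the intersection of $\supp(Z)$ with the corresponding closed half-spaces.
\end{itemize}

\begin{thrm}\label{thmMain}
For any two apartments $A$ and $B$ of $\I$, the set $A\cap B$ is enclosed, in $A$ and in $B$, and some isomorphism $A\to B$ fixes it.
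\end{thrm}

\begin{proof}
Identify $B$ with $\A$, and regard $Z=A\cap\A$ as a subset of the affine space $A$. We may assume that $Z$ is nonempty. Let $g$ be as in Lemma~\ref{lemZero}. On $A$ it is convex by Proposition~\ref{propConvex}, and it agrees on each cell $P$ with an affine function $g_P$. Since the cells have nonempty interior, $g=\max_P g_P$ on $A$. By Lemma~\ref{lemZero}, $Z=\bigcap_P\{g_P\leq0\}$ is a polyhedron. Moreover $Z\cap P$ is empty or a face of $P$, because $g_P\geq0$ on $P$.

Let $F$ be a face of $Z$, possibly $Z$ itself. The finitely many sets $F\cap P$ cover the convex set $F$, so one of them spans $\supp(F)$. This one is a face of $Z\cap P$, hence of $P$. By (P1), $\supp(F)$ is an intersection of walls of $\M$. Thus $\supp(Z)$ is enclosed, and each face of codimension one of $Z$ lies in a wall which does not contain $Z$. By (P2), $Z$ is enclosed in $A$.

Let $\iota:Z\to\A$ be the inclusion. It is the restriction of both $\rho_-$ and $\rho_+$. By Proposition~\ref{propConvex}, $h\circ\iota$ is convex and concave for every $h\in H$. As $H$ spans $\A^*$, the map $\iota$ is affine. Choose a cell $P$ such that $Z\cap P$ spans $\supp(Z)$. The affine maps $\phi_P^-$ and $\iota$ agree on $Z\cap P$, hence on $Z$. So the isomorphism $\phi^-_P:A\to\A$ fixes $Z$, and $Z$ is enclosed in $\A$ as well.
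\end{proof}

\section{Axiomatics of masures}\label{secAxioms}

In this last section we compare Rousseau's axioms with the following ones, taken from \cite{Heb20,Heb22}.
\begin{itemize}
\item[(MA II)] For all apartments $A$ and $A'$, the set $A\cap A'$ is enclosed and is fixed by an isomorphism $A\to A'$.
\item[(MA ii)] The same holds whenever $A\cap A'$ contains a generic ray.
\item[(MA iii)] A germ of a splayed chimney lies in a common apartment with any face, and with any germ of a chimney.
\end{itemize}

\begin{thrm}\label{thmAxioms}
For a set $\I$ covered by apartments of type $\A$, the following conditions are equivalent:
\begin{enumerate}
\item\label{it1} $\I$ is a masure;
\item\label{it2} $\I$ satisfies (MA2), (MA3) and (MA4);
\item\label{it3} $\I$ satisfies (MA II) and (MA iii).
\end{enumerate}
If $\dim\A\geq2$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
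\item\label{it4} $\I$ satisfies (MA ii) and (MA iii).
\end{enumerate}
Once the sets $\Lambda'_\beta$ are fixed, conditions (\ref{it1}) to (\ref{it3}) do not depend on the enclosure map.
\end{thrm}

\begin{proof}
The axioms (MA3) and (MA iii) are equivalent. Indeed, let $C^v$ be a chamber whose closure contains $F_0^v$. Then $\RR(x,C^v,F^v)$ is the germ of a solid chimney, and by (G) any set containing it contains $\RR(x,F_0^v,F^v)$.

Clearly (\ref{it1}) implies (\ref{it2}), and (\ref{it2}) implies (\ref{it3}) by Theorem~\ref{thmMain}. Assume (\ref{it3}). An intersection $A\cap A'$ is then admissible, so it contains the enclosure of every set or filter that it contains. It is also convex and fixed by an isomorphism. This gives (MA2), (MA4) and (MAO), hence (\ref{it1}).

Clearly (\ref{it3}) implies (\ref{it4}). Assume (\ref{it4}) and $\dim\A\geq2$. In both cases of Lemma~\ref{lemBasic}, $A\cap A'$ contains a generic ray, since chambers and panels contain nonzero vectors. That lemma therefore follows from (MA ii) and \eqref{eqRecession}. The proof of Theorem~\ref{thmMain} uses only that lemma, (MA1) and (MA3), so (MA II) holds.

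Finally, assume (\ref{it3}). An apartment $A'$ contains a face or a germ of a chimney of $A$ if and only if the enclosed set $A\cap A'$ does. By the definition of faces, (G) and \eqref{eqRecession}, this depends only on the point and the vectorial faces defining the face or the germ, and not on the enclosure map. Hence (\ref{it3}) holds for every enclosure map.
\end{proof}

\begin{thebibliography}{BGR16}

\bibitem[BGR16]{BGR16} N. Bardy-Panse, S. Gaussent and G. Rousseau, \emph{Iwahori-Hecke algebras for Kac-Moody groups over local fields}, Pacific J. Math. 285 (2016).

\bibitem[BT72]{BT72} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[GR08]{GR08} S. Gaussent and G. Rousseau, \emph{Kac-Moody groups, hovels and Littelmann paths}, Ann. Inst. Fourier 58 (2008).

\bibitem[GR14]{GR14} S. Gaussent and G. Rousseau, \emph{Spherical Hecke algebras for Kac-Moody groups over local fields}, Ann. of Math. 180 (2014).

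\bibitem[H\'eb17]{Heb17} A. H\'ebert, \emph{Gindikin-Karpelevich finiteness for Kac-Moody groups over local fields}, Int. Math. Res. Not. (2017).

\bibitem[H\'eb20]{Heb20} A. H\'ebert, \emph{A new axiomatics for masures}, Canad. J. Math. 72 (2020); arXiv:1710.09272.

\bibitem[H\'eb21]{Heb21} A. H\'ebert, \emph{Distances on a masure}, Transform. Groups 26 (2021); arXiv:1611.06105.

\bibitem[H\'eb22]{Heb22} A. H\'ebert, \emph{A new axiomatics for masures II}, Adv. Geom. 22 (2022); arXiv:2101.05485.

\bibitem[H\'eb26]{Heb26} A. H\'ebert, \emph{Masures associated with split Kac-Moody groups over valued fields}, arXiv:2604.15943 (2026).

\bibitem[Kac90]{Kac} V. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Rou11]{Rou11} G. Rousseau, \emph{Masures affines}, Pure Appl. Math. Q. 7 (2011); arXiv:0810.4241.

\bibitem[Rou16]{Rou16} G. Rousseau, \emph{Groupes de Kac-Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).

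\bibitem[Rou17]{Rou17} G. Rousseau, \emph{Almost split Kac-Moody groups over ultrametric fields}, Groups Geom. Dyn. 11 (2017).

\bibitem[Sch86]{Sch} A. Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
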